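# Key Agreement from Close Secrets with Only Fuzzy Min-Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two parties hold $n$-bit strings at Hamming distance at most $\tau n$, where $\tau<1/2$, and want a key that is secret from an unbounded adversary. They do not know the joint law of the strings and the adversary's side information. Fuller, Reyzin and Smith asked whether fuzzy min-entropy suffices for deriving a key, and showed that it does not for fuzzy extractors. We answer the question for interactive protocols. If both strings have fuzzy min-entropy $\mu n$, for any $\mu>0$, then one polynomial-time protocol yields $\Omega(n)$ key bits with error $2^{-\Omega(n)}$. It uses two messages over an authenticated channel, and $O(n)$ messages over a channel controlled by the adversary. In the latter case the condition is also necessary. We further show that no number of authenticated messages suffices in general if only one string has linear fuzzy min-entropy, or if both have fuzzy min-entropy only $\tau\sqrt n/7$.

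## I. Introduction

Bennett, Brassard and Robert [1], Maurer [2], and Ahlswede and Csiszár [3] showed that public discussion can turn correlated observations into a secret key. Much of the resulting theory assumes a memoryless source with a known law. For biometrics and physically unclonable functions this is unrealistic. Dodis, Ostrovsky, Reyzin and Smith [4] therefore assume only that two readings are close and hard to predict.

One line of work measures unpredictability by min-entropy. The parties reconcile their strings and then hash them. This can be done even over an unauthenticated channel [5]–[8]. However, correcting $\tau n$ errors costs at least $(h(\tau)-o(1))n$ bits, where $h$ is the binary entropy, and these protocols guarantee nothing when the min-entropy is smaller. Constructions for such sources, which have "more errors than entropy," assume additional structure and rely on computational security or large alphabets [9].

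A second line of work starts from *fuzzy min-entropy*, which measures how hard it is to guess a point close to the secret. Fuller, Reyzin and Smith [10] introduced it and asked whether it suffices for key derivation. It does when the distribution is known and there is no side information. In contrast, they found families of binary sources with linear fuzzy min-entropy that no perfectly correct fuzzy extractor secures; see also [11]. With computational assumptions, interaction removes the obstacle [12]. To our knowledge, the question has remained open for interactive protocols with information-theoretic security.

We show that the answer depends on whether one reading or both are hard to approximate. If both are, any positive rate of fuzzy min-entropy suffices, at every error rate below $1/2$, even against an active adversary. If only one is, key agreement can be impossible even against a passive adversary.

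Our protocol reads random positions and keeps the groups of positions on which the two strings appear to agree. The parties never learn which bits are secret. Instead, the analysis gives the adversary a short description of a predictor chosen in hindsight, and shows that the sample is nearly memoryless relative to that predictor.

Several ingredients come from earlier work. The selection step is Maurer's advantage distillation [2], and its memoryless threshold is that of Holenstein [13], who assumes independent executions of a weak bit agreement. Our sampling lemma removes independence. It is related to the pinning lemma [14], [15] and to min-entropy sampling [16], but it gives pointwise domination by product laws outside an exponentially unlikely event.

The active protocol adapts the challenge–response method of Renner and Wolf [17], the use of edit-distance codes from [8], and the final re-extraction from [6]. Here the responses are noisy, since the parties cannot afford to reconcile their strings. The converses use the less-noisy comparison of eavesdroppers [18], which recently yielded bound information [19], and a data-processing inequality for interactive protocols [20], [21].

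Section II gives the model and the results. Sections III and IV prove achievability and the converses, and Section V discusses what remains open.

## II. Problem Formulation and Main Results

### A. Notation

Logarithms are in base two, $[n]=\{1,\dots,n\}$, $d$ is Hamming distance, and $\Delta$ is total variation distance. For $I\in[n]^s$ we write $x_I=(x_{I_1},\dots,x_{I_s})$. We fix $\tau\in(0,1/2)$ and put $t=\lfloor\tau n\rfloor$. Implied constants may depend on $\tau$ and on the entropy rate $\mu$, but never on the source.

### B. Problem Formulation and Main Results

A *source* is a triple $(X,Y,Z)$ of finite random variables with $X,Y\in\{0,1\}^n$ and $d(X,Y)\le t$. Alice holds $X$, Bob holds $Y$, and Eve holds $Z$. The errors $X\oplus Y$ may depend arbitrarily on $X$ and $Z$. The fuzzy min-entropy of $X$ is $H_f(X|Z)=-\log g(X|Z)$, where

$$g(X|Z)=\sum_z\max_{c\in\{0,1\}^n}\mathbb P\big(Z=z,\ d(X,c)\le t\big).$$

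A *$\mu$-source* is a source with $H_f(X|Z)\ge\mu n$ and $H_f(Y|Z)\ge\mu n$.

In a protocol, the parties use private coins, exchange finitely many messages, and output $K_A,K_B\in\{0,1\}^\ell\cup\{\bot\}$. They share no other secret. A passive Eve sees $Z$ and the transcript $T$. An active Eve may also alter, insert, delay and drop messages, and she sees whether each party aborts. A party that does not finish outputs $\bot$. Let $K^*$ equal $\bot$ if $K=\bot$, and a fresh uniform $\ell$-bit string otherwise.

**Definition 1.** A protocol is *$\varepsilon$-correct* if, for all inputs at distance at most $t$, an undisturbed execution gives $K_A=K_B\ne\bot$ with probability at least $1-\varepsilon$. On a given source, an $\varepsilon$-correct protocol is

- *passively $\varepsilon$-secure* if $\Delta\big((K_A,Z,T),(K_A^*,Z,T)\big)\le\varepsilon$;
- *actively $\varepsilon$-secure* if, for every active Eve with final view $E$, the parties output two different keys, neither of them $\bot$, with probability at most $\varepsilon$, and $\Delta\big((K,E),(K^*,E)\big)\le\varepsilon$ for both $K=K_A$ and $K=K_B$.

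**Theorem 1 (Achievability).** For every $\tau\in(0,1/2)$ and $\mu>0$ there are polynomial-time protocols with $\ell=\Omega(n)$ and $\varepsilon=2^{-\Omega(n)}$ such that

(a) the first uses two messages and is passively $\varepsilon$-secure on every $\mu$-source;

(b) the second uses $O(n)$ messages and is actively $\varepsilon$-secure on every $\mu$-source.

**Theorem 2 (Converse).** The following hold even for protocols that depend on the source and use any number of messages.

(a) If a protocol is actively $\varepsilon$-secure on a source, with $\varepsilon<1$, then $g(X|Z)$ and $g(Y|Z)$ are at most $(\varepsilon+2^{-\ell})/(1-\varepsilon)$.

(b) For all large $n$ there is a source with $H_f(X|Z)=\Omega(n)$ on which no protocol with $\ell\ge1$ is passively $\frac1{10}$-secure.

(c) For all large $n$ there is a source with $H_f(X|Z),H_f(Y|Z)\ge\tau\sqrt n/7$ on which no protocol with $\ell\ge1$ is passively $\frac1n$-secure.

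Theorems 1(b) and 2(a) give a characterization.

**Corollary 1.** A family of sources admits an actively $2^{-\Omega(n)}$-secure protocol with $\Omega(n)$ key bits if and only if $H_f(X|Z)$ and $H_f(Y|Z)$ are $\Omega(n)$ uniformly over the family.

**Remark 1.** If the two readings have the same conditional law given $Z$, the two entropy conditions coincide.

**Remark 2.** Known one-way converses show that Theorem 1(a) needs both messages. Suppose $X$ is uniform, errors are independent with probability $q$, and Eve sees $X$ outside a random fraction $4q(1-q)$ of the positions that contains all errors. Then one-way key agreement is impossible [22]. Yet Eve's error rate on either string is $2q(1-q)$, which exceeds $\tau$ when $q$ is slightly below $\tau$.

As an example, take $\tau=0.2$. Let $Z$ be a list of $2^{\lfloor n/50\rfloor}$ independent uniform pairs at distance $t$, and let $(X,Y)$ be a random entry. The min-entropy is at most $0.02n$, while reconciling the strings costs about $0.72n$ bits. Both fuzzy min-entropies are $0.02n-O(\log n)$, by the counting argument of Section IV-C, so Theorem 1 applies.

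## III. Proof of Theorem 1: Achievability Scheme

The proof has three steps.

- Section III-A reduces statements about random samples of a $\mu$-source to statements about memoryless sources.
- Section III-B applies advantage distillation, reconciliation and hashing to a sample.
- Section III-C checks that the parties saw the same transcript, by encoding a hash of it in the order in which they challenge each other.

We use the leftover hash lemma [4] in the following form, obtained by conditioning on $\mathcal G$. Suppose that $\mathbb P(\mathcal G,\ \phi(E)=U)\le q$ for every function $\phi$. If $H$ is an independent universal hash function with $\ell$ output bits, then

$$\Delta\big((H(U),H,E),(\mathrm{Unif},H,E)\big)\le\mathbb P(\mathcal G^c)+\tfrac12\sqrt{2^\ell q}.\tag{1}$$

### A. Reduction to a Memoryless Source

Write $V_i=(X_i,Y_i)$. A *predictor* is a tuple $p=(p_1,\dots,p_n)$ of distributions on $\{0,1\}^2$. Define

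$$e_X(p)=\frac1n\sum_i\min_{x\in\{0,1\}}\big(p_i(x0)+p_i(x1)\big),\qquad e_=(p)=\frac2n\sum_i\min\{p_i(00),p_i(11)\},$$

and define $e_Y$ symmetrically to $e_X$. Let $\mathcal P_\theta$ be the set of predictors for which all three quantities are at least $\theta$. They are concave and equal $1/2$ at the uniform predictor. So for $\theta\le1/2$, the set $\mathcal P_\theta$ is convex and contains the uniform predictor.

**Lemma 1.** Let $(X,Y,Z)$ be a $\mu$-source and let $R$ be independent of it. Let $A$ take at most $2^b$ values for each value of $(Z,R)$. Except with probability $2^{b+1-\mu n/2}$, the conditional law of $(X,Y)$ given $(Z,R,A)$ is a $(\mu/2)$-source without side information.

*Proof.* Summing over the values of $A$ gives $g(X|Z,R,A)\le2^bg(X|Z)$, and likewise for $Y$. Apply Markov's inequality to both. ∎

**Lemma 2.** For every $\mu>0$ there is $\theta\in(\tau,1/2]$ such that, for large $n$, the coordinate marginals of every $\mu$-source without side information lie in $\mathcal P_\theta$.

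*Proof.* Choose $0<\gamma\le\min\{1/4,1/2-\tau\}$ with $h(2\gamma)\le\mu/2$, and put $\theta=\tau+\gamma$. A ball of radius $t+\lfloor2\gamma n\rfloor$ is covered by at most $2^{h(2\gamma)n}$ balls of radius $t$. It therefore contains $X$ with probability at most $2^{-\mu n/2}$. For large $n$, this gives $\mathbb E\,d(X,c)\ge\theta n$ for every $c$. The same holds for $Y$, so $e_X,e_Y\ge\theta$.

Now let $c_i$ be a bit that maximizes $p_i(c_ic_i)$. When $X_i\ne Y_i$, exactly one of the two differs from $c_i$. Hence

$$2\theta n\le\mathbb E\,d(X,c)+\mathbb E\,d(Y,c)=n\,e_=(p)+\mathbb E\,d(X,Y),$$

and $e_=(p)\ge2\theta-\tau\ge\theta$. ∎

For a predictor $p$, let $P_p(i,v)=p_i(v)/n$. This is the law of a uniform position together with a value drawn from $p$ at that position. The next lemma is the main tool, and is proved in Appendix A.

**Lemma 3 (Sampling).** For every $\mu>0$ there is $\theta\in(\tau,1/2]$, and for every $\eta\in(0,1]$ there are $\sigma,\xi,C>0$, with the following property for large $n$.

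Let $(X,Y,Z)$ be a $\mu$-source, let $1\le s\le\sigma n$, and let $I\in[n]^s$ be uniform and independent of the source. On an enlarged probability space there is an event $\mathcal G$ with $\mathbb P(\mathcal G^c)\le C2^{-\xi s}$ such that, for all sets $F_z\subseteq([n]\times\{0,1\}^2)^s$,

$$\mathbb P\big(\mathcal G,\ (I,V_I)\in F_Z\big)\le C\,2^{\eta s}\max_z\max_{p\in\mathcal P_\theta}P_p^{\otimes s}(F_z).$$

It is essential that $\theta$ does not depend on $\eta$.

### B. The Two-Message Scheme

We need a standard reconciliation code, constructed in Appendix B.

**Lemma 4.** Fix $\rho\in(0,1/8)$. For large $L$ there is a map $\mathrm{syn}$ from $L$ bits to at most $2h(4\rho)L$ bits with the following property. If the bits of $U\oplus U'$ are independent and each equals one with probability at most $\rho$, then $U$ can be recovered from $U'$ and $\mathrm{syn}(U)$ except with probability $2^{-\Omega(L)}$. Both the map and the recovery take polynomial time.

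Take $\theta$ from Lemma 3. Since $\theta>\tau$ and $h(4\tau^N)=O(N\tau^N)$, we can fix $N\ge2$ with

$$\tau^N<1/8,\qquad 2h(4\tau^N)\le\theta^N/8.\tag{2}$$

Put $\eta=\theta^N/(4N)$ and take the corresponding $\sigma$. Set

$$L=\lfloor\min\{\sigma,\mu/16\}\,n/N\rfloor,\qquad s=NL,\qquad \ell_1=\lfloor\theta^NL/16\rfloor.$$

*1) Description.* The *pattern* of an $N$-bit string $x$ is $(x_1\oplus x_2,\dots,x_1\oplus x_N)$.

Bob draws $I\in[n]^s$ uniformly and splits it into $L$ blocks of $N$ positions. He sends $I$ and the pattern of $Y$ on each block.

Alice accepts a block if $X$ has the same pattern on it. She lets $U_j$ be her first bit in block $j$ if that block is accepted, and $U_j=0$ otherwise. She sends the acceptance bits, $\mathrm{syn}(U)$ for $\rho=\tau^N$, and a universal hash function $H$ with $\ell_1$ output bits. She outputs $H(U)$.

Bob forms $U'$ from his own bits in the same way, recovers $U$, and applies $H$.

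*2) Reliability analysis.* Fix inputs $x,y$ with $d(x,y)\le t$. We have $U_j\ne U'_j$ exactly when $x$ and $y$ differ at all $N$ positions of block $j$. These events are independent and have probability at most $\tau^N$. By Lemma 4, the scheme is $2^{-\Omega(n)}$-correct.

*3) Secrecy analysis.* First let the sample have law $P_p^{\otimes s}$ with $p\in\mathcal P_\theta$. In one block, Eve sees the positions, the pattern and the acceptance bit. Consider the outcome in which both parties read $x\in\{0,1\}^N$, and the outcome in which both read its complement. They give Eve the same view and give opposite values of $U_j$. For positions $i_1,\dots,i_N$, each has probability at least $\prod_a\min\{p_{i_a}(00),p_{i_a}(11)\}$.

There are $2^{N-1}$ such pairs. Averaging over positions, any guess of $U_j$ is wrong with probability at least $e_=(p)^N/2\ge\theta^N/2$. The blocks are independent, so any guess of $U$ is right with probability at most

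$$(1-\theta^N/2)^L\le2^{-\theta^NL/2}.$$

Return to the actual source, and apply Lemma 3 to the event that a given guessing rule succeeds. Since $\eta s=\theta^NL/4$, the probability that $\mathcal G$ occurs and the guess is right is at most $C2^{-\theta^NL/4}$. By (2), revealing $\mathrm{syn}(U)$ raises this bound to at most $C2^{-\theta^NL/8}$. Inequality (1) then bounds the secrecy error by

$$C2^{-\xi s}+\sqrt C\,2^{-\theta^NL/32}=2^{-\Omega(n)}.$$

This proves Theorem 1(a).

### C. Removing the Authenticated Channel

The first ingredient is a test of constant size that Eve cannot pass on her own.

**Lemma 5.** For all $\mu,\alpha>0$ there are constants $\theta'$ and $N_0$ such that the following hold for large $n$ and uniform $I\in[n]^{N_0}$.

1. If $d(x,y)\le t$, then $\mathbb P(d(x_I,y_I)>\theta'N_0)\le\alpha$.
2. For a $\mu$-source, any function of $(Z,I)$ is within distance $\theta'N_0$ of $X_I$ with probability at most $\alpha$. The same holds for $Y_I$.

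*Proof.* Take $\theta$ from Lemma 3, and put $\gamma=(\theta-\tau)/2$ and $\theta'=\tau+\gamma$. By Hoeffding's inequality, the first probability is at most $e^{-2\gamma^2N_0}$.

Under $P_p^{\otimes N_0}$, given the positions, the mismatches between a guess and the sampled bits of $X$ are independent. Each is at least as likely as for the best guess at that position. Their number thus stochastically dominates a binomial variable with parameters $N_0$ and $e_X(p)\ge\theta$. Lemma 3 with $\eta=\gamma^2$ bounds the second probability by

$$C2^{-\xi N_0}+C2^{\gamma^2N_0}e^{-2\gamma^2N_0}.$$

Both bounds tend to zero as $N_0$ grows. The argument for $Y$ is the same. ∎

The second ingredient, proved in Appendix B, assigns to each string an order of challenges.

**Lemma 6.** There are an absolute constant $\beta>0$ and a polynomial-time map $w:\{0,1\}^{4\nu}\to\{\mathsf A,\mathsf B\}^r$, with $r=\Theta(\nu)$, such that:

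1. each $w(u)$ contains each letter $r/2$ times, and in every prefix the two counts differ by at most $3$;
2. for $u\ne u'$, every common subsequence of $w(u)$ and $w(u')$ has length at most $(1-\beta)r$.

Apply Lemma 5 with entropy rate $\mu/2$ and $\alpha=2^{-20/\beta}$. Put $k=\lfloor\ell_1/4\rfloor$, and choose $\nu=\Theta(n)$ small enough that $b:=2rN_0\le k/2$. Put $f=\beta r/10$. Since $k\le s\le\mu n/16$, we have

$$2^r\alpha^f=2^{-r},\qquad 2s+b\le\mu n/4,\qquad r\le\mu n/64.\tag{3}$$

*1) Description.* Messages have fixed lengths, and every received string is parsed as a legal message.

*Phase 1.* The parties run the two-message scheme. Let $T_A$ and $T_B$ be the transcripts that they see. Each takes four elements $K_0,\dots,K_3$ of $\mathbb F_{2^k}$ from its output.

*Phase 2.* After finishing Phase 1, each party draws and sends a uniform point of $\mathbb F_{2^\nu}$, and waits for the other's point. It regards the bits of its transcript as the coefficients of a polynomial. It lists Alice's point, Bob's point, and the values of this polynomial at both. Call the resulting strings $u_A$ and $u_B$.

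Each party then goes through the letters of its *schedule*, $w(u_A)$ or $w(u_B)$.

- At its own letter ($\mathsf A$ for Alice, $\mathsf B$ for Bob), it makes a *query*. It sends a fresh uniform challenge in $[n]^{N_0}$ and waits for a reply. The query *fails* if the reply is at distance more than $\theta'N_0$ from the party's own bits at those positions. Failures are counted silently.
- At the other letter, it waits for a challenge and *responds* with its bits at those positions.

Immediately before each response, and at the end of the schedule, the party *checks* its counter. It announces an abort if more than $f$ queries have failed.

*Phase 3.* Bob sends $K_0$. Alice aborts unless it matches her own. She then draws a uniform $S\in\mathbb F_{2^k}$, sends $(S,K_1S+K_2)$, and outputs the first $\ell=\lfloor k/4\rfloor$ bits of $SK_3$. Bob verifies the second component, aborts if it is wrong, and otherwise computes his output in the same way.

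*2) Reliability analysis.* Without interference the schedules coincide. A party's queries fail independently, each with probability at most $\alpha$. By (3), more than $f$ of them fail with probability at most $2^{-r}$. Together with the correctness of Phase 1, this gives $2^{-\Omega(n)}$-correctness.

*3) Detection of tampering.*

**Lemma 7.** Against any active Eve, except with probability $2^{-\Omega(n)}$, no party completes Phase 2 unless both have finished Phase 1 and $T_A=T_B$.

*Proof.* Stop the experiment as soon as a party passes its final check. Call a message *informative* unless it is a challenge or one of the two points of $\mathbb F_{2^\nu}$. The *window* of a query runs from the sending of the challenge to the receipt of the reply. A completed query is *unaided* if the other party sends no informative message during its window.

*Few unaided queries pass.* Consider Alice's $j$-th query; Bob's queries are treated in the same way. Let $R_j$ consist of all coins of Alice, Bob and Eve except this challenge. Let $A_j$ list the input bits that the two parties read before the challenge is sent, or before the experiment ends if it is never sent.

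Given $(Z,R_j)$, these bits are read by a decision tree of depth at most $2s+b$. Thus $A_j$ takes at most $2^{\mu n/4}$ values, and $(Z,R_j,A_j)$ determines the execution so far. By Lemma 1, except with probability $\delta=2^{1-\mu n/4}$, the conditional law of $(X,Y)$ is a $(\mu/2)$-source.

The challenge is independent of $(X,Y,Z,R_j,A_j)$. Until Bob next sends an informative message, everything Eve sees is determined by $(Z,R_j,A_j)$ and the challenge, because Bob's counter has no visible effect before then. So the reply to an unaided query is a function of these variables.

Let $\mathcal E_j$ be the event that the $j$-th query is unaided and passes. By Lemma 5, its conditional probability given $(Z,R_j,A_j)$ is at most $\alpha$, outside the exceptional event. The earlier events $\mathcal E_i$ are determined by $(Z,R_j,A_j)$. Induction therefore gives, for every set $J$ of queries,

$$\mathbb P\Big(\bigcap_{j\in J}\mathcal E_j\Big)\le\alpha^{|J|}+|J|\delta.$$

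By a union bound and (3), more than $f$ of these events occur with probability at most $2^r(\alpha^f+r\delta)=2^{-\Omega(n)}$. Exclude this event for both parties.

*The schedules coincide.* Whenever a party passes a check, at most $2f$ of its completed queries are unaided: at most $f$ failed and at most $f$ passed. Apart from responses, the other party sends at most two informative messages, namely its Phase 1 message and an abort notice. So all but $2f+2$ of these completed queries have a response of the other party in their window. Match each such query with the first such response.

Suppose Alice passes her final check; the other case is symmetric. At least $r/2-2f-2$ of her queries are matched with distinct responses of Bob. Just before the last of these responses, Bob passed a check. By the prefix property, he had then completed at least $r/2-2f-5$ queries, of which at least $r/2-4f-7$ are matched. In total there are at least $r-6f-9$ matched pairs.

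The two steps in a pair carry the same letter and share an instant of time. Each party's steps occupy disjoint, successive time intervals. The matching is therefore injective and order-preserving, and it exhibits a common subsequence of $w(u_A)$ and $w(u_B)$. For large $n$ we have $r-6f-9>(1-\beta)r$, so $u_A=u_B$ by Lemma 6.

*The transcripts coincide.* If $u_A=u_B$ but $T_A\ne T_B$, both points are roots of the nonzero difference of the two transcript polynomials. The later point is drawn after both transcripts are fixed. This has probability at most $\mathrm{poly}(n)2^{-\nu}$. ∎

*4) Secrecy analysis.* By Lemma 7, runs in which Eve alters Phase 1 end with two outputs $\bot$, apart from an event of probability $2^{-\Omega(n)}$. Outputs $\bot$ contribute nothing to the security quantities in Definition 1. It thus suffices to consider an Eve who is given $Z$ and the transcript $T$ of an undisturbed Phase 1, and who attacks Phases 2 and 3.

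By Theorem 1(a), we may change the joint law by $2^{-\Omega(n)}$ so that the parties hold the same $(K_0,\dots,K_3)$, uniform and independent of $(Z,T)$. The rest of the execution depends on $(X,Y)$ only through the list $\Gamma\in\{0,1\}^b$ of input bits read in Phase 2, padded if necessary. For each fixed value of $\Gamma$, it can be simulated without $(X,Y)$.

In each simulation, Eve delivers $K_0$ to Alice before Bob sends it with probability at most $2^{-k}$. Likewise, Bob accepts a pair that Alice has not sent with probability at most $2^{-k}$. The latter holds because Eve sees at most one value of the pairwise independent function $S\mapsto K_1S+K_2$. A union bound over $\Gamma$ shows that each of these two events has probability at most $2^{b-k}\le2^{-k/2}$. Modify the experiment so that the receiving party aborts if one of them occurs.

Now Bob outputs either Alice's key or $\bot$. Moreover, $S$ is used only after both parties have left Phase 2. Let $E_0$ consist of $Z,T,K_0,K_1,K_2,\Gamma$, Eve's coins, and the coins of Phase 2. Then $S$ is independent of $(K_3,E_0)$. Eve's final view and both decisions to accept are functions of $(E_0,S)$.

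No function of $E_0$ equals $K_3$ with probability above $2^{b-k}$. By (1), the first $\ell$ bits of $SK_3$ are within $2^{-k/8}$ of uniform given $(E_0,S)$. This proves Theorem 1(b). ∎

## IV. Proof of Theorem 2: Converse

### A. Necessity Against an Active Adversary

Eve cuts Alice off and runs Alice's algorithm with Bob, using the center $c(Z)$ that attains $g(Y|Z)$ as her input. By correctness, her output equals $K_B$ and is not $\bot$ with probability at least $(1-\varepsilon)g(Y|Z)$. With $K_B^*$ in place of $K_B$, this probability is at most $2^{-\ell}$. Hence $(1-\varepsilon)g(Y|Z)\le\varepsilon+2^{-\ell}$. The bound for $X$ is symmetric. ∎

For parts (b) and (c), we may assume that the outputs are single bits: keep the first bit, and replace $\bot$ by a fresh random bit. We construct laws under which $d(X,Y)>t$ has probability $o(1/n)$. Conditioning on $d(X,Y)\le t$ gives a source. It changes all probabilities by $o(1/n)$ and lowers each fuzzy min-entropy by at most $o(1)$, so we work with the unconditioned laws.

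### B. One Unpredictable Reading Does Not Suffice

*1) The source.* For $q\in(0,1/2)$ put $\lambda=q/(1-q)$. By continuity we can choose $q<\tau$ such that

$$e:=q+\tfrac\lambda4\big(\tfrac12-q\big)>\tau.$$

The coordinates are independent and identically distributed, and we describe one of them. The bit $Y$ is uniform, and $X$ differs from it with probability $q$. A flag $F$ equals $1$ if $X\ne Y$, and equals $1$ with probability $\lambda$ if $X=Y$. Thus $\mathbb P(F=1)=2q$, and $(X,Y)$ is uniform on $\{0,1\}^2$ given $F=1$. Independently, $Z$ is an erasure with probability $\lambda/4$, and $Z=(Y,F)$ otherwise.

Eve's best guess of $X$ is wrong with probability $(1-\lambda/4)q+\lambda/8=e$. Over $n$ coordinates, the distance from $X$ to any guess stochastically dominates a binomial variable with parameters $n$ and $e$. Hence $g(X|Z)\le\exp(-2(e-\tau)^2n)$.

*2) A comparison eavesdropper.* In each coordinate, define $J$ by tossing a fair coin and revealing the result. On heads, $J$ also reveals $Y$. On tails, it reveals $Y$ if $F=0$ and an erasure if $F=1$. Given $J$, either $Y$ is known or $(X,Y)$ is uniform. So $X$ and $Y$ are independent given $J$.

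We claim that the channel from $(X,Y)$ to $Z$ is *less noisy* than the channel to $J$. This means that $I(U;Z)\ge I(U;J)$ for every joint law of $(U,X,Y)$. It suffices that $H(Z)-H(J)$ be concave in the input law $Q$ [23].

Let $Q$ have full support, and let $u$ be a real function of $(X,Y)$ with mean zero. The second derivative of $H(Z)-H(J)$ in the direction $Qu$ is a positive multiple of $\mathbb E\operatorname{Var}(u|Z)-\mathbb E\operatorname{Var}(u|J)$. We show that this is at most zero.

Write $a_y=Q(X=Y=y)$ and $b_y=Q(X\ne Y,\,Y=y)$. For $\kappa\in\{\lambda,1\}$, let $Q_\kappa$ be the measure obtained by replacing each $a_y$ with $\kappa a_y$. Let $m_{\kappa,y}$ be the $Q_\kappa$-weighted mean of $u$ on $\{Y=y\}$, and let $D_y$ be the difference of the two values of $u$ there. For every real $c$,

$$\int(u-c)^2\,dQ_\kappa=W_\kappa+\sum_y(\kappa a_y+b_y)(m_{\kappa,y}-c)^2,\qquad W_\kappa=\sum_y\frac{\kappa a_yb_y}{\kappa a_y+b_y}D_y^2.\tag{4}$$

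Let $S_\kappa$ be the minimum of this integral over $c$. Then

$$\mathbb E\operatorname{Var}(u|Z)=W_\lambda+\tfrac\lambda4(S_1-W_\lambda),\qquad \mathbb E\operatorname{Var}(u|J)=\tfrac12(W_1+S_\lambda).\tag{5}$$

The $y$-th term of $W_1-W_\lambda$ is

$$\omega_y=\frac{(1-\lambda)a_yb_y^2D_y^2}{(a_y+b_y)(\lambda a_y+b_y)}\ge0,$$

and direct calculation gives

$$(a_y+b_y)(m_{1,y}-m_{\lambda,y})^2=\frac{(1-\lambda)a_y}{\lambda a_y+b_y}\,\omega_y\le\frac{1-\lambda}{\lambda}\,\omega_y.$$

Take $c$ to be the minimizer for $S_\lambda$. Using (4) and $a_y+b_y\le(\lambda a_y+b_y)/\lambda$, we obtain

$$\begin{aligned}S_1&\le W_1+2\sum_y(a_y+b_y)\big[(m_{\lambda,y}-c)^2+(m_{1,y}-m_{\lambda,y})^2\big]\\&\le W_1+\tfrac2\lambda(S_\lambda-W_\lambda)+\tfrac{2(1-\lambda)}\lambda(W_1-W_\lambda).\end{aligned}$$

Therefore $S_1-W_\lambda\le\frac2\lambda(S_\lambda+W_1-2W_\lambda)$. Substituting this in (5) proves the claim.

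*3) No key can be agreed.* Return to $n$ coordinates. Given $(X,Y)$, the channel outputs are generated independently across coordinates and independently of $(K_A,T)$. Replace $Z_i$ by $J_i$ one coordinate at a time, applying the claim conditionally on $T$ and the other outputs. This gives $H(K_A|Z,T)\le H(K_A|J,T)$.

The inputs are independent given $J$, and conditioning on a transcript preserves the independence of the two parties' views. Hence

$$H(K_A|Z,T)\le H(K_A|J,T,K_B)\le h\big(\mathbb P(K_A\ne K_B)\big)\le h(1/10)+o(1)<1/2.$$

On the other hand, security forces Eve's best guess of $K_A$ to be wrong with probability at least $2/5-o(1)$. Since $h(x)\ge2\min\{x,1-x\}$, this gives $H(K_A|Z,T)\ge4/5-o(1)$, a contradiction. ∎

### C. Fuzzy Min-Entropy $\tau\sqrt n/7$ Does Not Suffice

We use the following inequality [20], [21]. Let $(X,Y)$ consist of independent pairs of uniform bits, each pair differing with probability $(1-\rho)/2$. Then the transcript $\Pi$ of any interactive protocol satisfies

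$$I(X;Y)-I(X;Y|\Pi)\le\rho^2I(X,Y;\Pi).\tag{6}$$

*1) The source.* Put $\rho=n^{-1/4}$, $n'=\lfloor2t/(1-\rho/2)\rfloor$ and $k=\lfloor\rho^2n'/13\rfloor$. For large $n$ we have $n'\le n$ and

$$\frac{(1-\rho)n'}2+\frac{\rho n'}4\le t\le\frac{n'}2-\frac{\rho n'}5.$$

Let $P$ be the law of a pair of strings distributed as in (6) on the first $n'$ coordinates and zero elsewhere. By Hoeffding's inequality, their distance exceeds $t$ with probability at most $2^{-k}$. Also, any fixed ball of radius $t$ contains a given one of the two strings with probability at most $2^{-k}$.

As in [10], Eve knows a sparse random set of candidates. Let $Z$ be a list of $2^k$ independent draws from $P$, and let $(X,Y)$ be a uniformly chosen entry. A fixed ball contains at least $2n$ of the first components with probability at most $\binom{2^k}{2n}2^{-2nk}\le1/(2n)!$. A union bound over centers gives $g(X|Z)\le2n2^{-k}+2^n/(2n)!$, and likewise for $Y$. Both fuzzy min-entropies are thus at least $(2/13-o(1))\tau\sqrt n$, which exceeds $\tau\sqrt n/7$.

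*2) The transcript carries little information.* Suppose a passively $\frac1n$-secure protocol exists. Under the unconditioned law, both the disagreement probability and Eve's advantage over a random guess are at most $\varepsilon'=2/n$.

Let $\iota(x,y)=\log\frac{\mathbb P(T|x,y)}{\mathbb P(T)}$, and let $\psi=\mathbb P(\iota(X,Y)>2k)$. Eve marks the entries of her list with $\iota>2k$. The other entries are independent of $T$, so by Markov's inequality one of them is marked with probability at most $2^k2^{-2k}=2^{-k}$.

If exactly one entry is marked, Eve samples a bit from the conditional law of $K_B$ given that entry and $T$. Otherwise she guesses at random. Since $K_A$ and $K_B$ are independent given $(X,Y,T)$, her guess equals $K_A$ with probability at least $\psi+(1-\psi)/2-\varepsilon'-2^{-k}$. Hence $\psi\le4\varepsilon'+2^{1-k}\le9/n$. As $\iota(X,Y)\le-\log P(X,Y)\le3n$, it follows that $I(X,Y;T)\le2k+27$.

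*3) No key can be agreed.* Apply (6) to $\Pi=(T,K_A)$, and use $I(X;Y|T)\le I(X;Y)$. Then

$$\begin{aligned}1-o(1)\le I(K_A;K_B|T)\le I(K_A;Y|T)&=I(X;Y|T)-I(X;Y|T,K_A)\\&\le\rho^2(2k+28)\le\tfrac2{13}+o(1),\end{aligned}$$

a contradiction. ∎

## V. Discussion and Conclusion

For binary strings with a constant error rate, impersonation is the only obstacle to agreeing on a linear-length key with exponentially small error over an unauthenticated channel. Once Eve is exponentially unlikely to approximate either reading, one efficient protocol works without further knowledge of the source.

The key rate and error exponent obtained here are positive but very small when $\mu$ is small, and we have not determined their optimal values. The least two-sided fuzzy min-entropy that always suffices lies between order $\sqrt n$ and order $n$. It also remains open whether a constant number of messages suffices against an active adversary, and what the right condition is for other metrics.

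## Appendix A: Proof of Lemma 3

Let $\theta$ be the constant of Lemma 2 for entropy rate $\mu/2$. Put $\zeta=\eta/5$, $B=\lfloor2/\zeta\rfloor+1$ and $\sigma=\mu/(12B)$. The *loss* of a predictor on the actual string $V$ is

$$\Lambda(p)=-\frac1n\sum_i\log p_i(V_i)\ge0.$$

The uniform predictor $p^0$ has loss $2$.

For a random variable $O$, a fixed sequence $J\in[n]^s$ and $a\in[s]$, let $\pi(O,J,a)$ be the coordinate marginals of $V$ given $O$ and $V_{J_1},\dots,V_{J_{a-1}}$. Put $\tilde\pi=(1-\zeta)\pi+\zeta p^0$ if $\pi\in\mathcal P_\theta$, and $\tilde\pi=p^0$ otherwise. Then $\tilde\pi$ always lies in $\mathcal P_\theta$, and all its entries are at least $\zeta/4$.

**Choosing predictors in hindsight.** Let $O_0=Z$. In round $k=1,\dots,B$, draw $2^s$ fresh independent uniform sequences in $[n]^s$. Among these sequences $J$ and all $a\in[s]$, choose the first pair that minimizes $\Lambda(\tilde\pi(O_{k-1},J,a))$. Call the resulting predictor $p^k$.

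Let $O_k$ consist of $O_{k-1}$, the $2^s$ sequences, the index of the chosen sequence $J$, the chosen $a$, and $V_J$. Then $p^k$ is a function of $O_k$. Apart from the independent sequences, each round reveals one of at most $2^s\cdot s\cdot4^s\le2^{4s}$ values. The construction does not involve $I$.

**The good event.** Write $q^{k,a}=\tilde\pi(O_{k-1},I,a)$. Let $\mathcal G$ be the event that the following hold for all $k\in[B]$ and $a\in[s]$.

1. $\Lambda(q^{k,a})\ge\Lambda(p^k)$.
2. $\pi(O_{k-1},I,a)\in\mathcal P_\theta$.
3. $\prod_{j=1}^s q^{k,j}_{I_j}(V_{I_j})\le2^{\zeta s-\sum_j\Lambda(q^{k,j})}$ and $\prod_{j=1}^s p^{k-1}_{I_j}(V_{I_j})\ge2^{-\zeta s-s\Lambda(p^{k-1})}$.

Given $(V,O_{k-1})$, the sequence $I$ and the $2^s$ sequences of round $k$ are exchangeable. Condition 1 fails in round $k$ only if $I$ attains a strictly smaller loss than all the others. So it fails with probability at most $B2^{-s}$.

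By Lemmas 1 and 2, condition 2 fails with probability at most $Bs\,2^{4sB+1-\mu n/2}$. Since $\mu n/2\ge6sB$, this is at most $2B2^{-s}$.

For condition 3, fix $(V,O_{k-1})$. Given $I_1,\dots,I_{j-1}$, the variable $-\log q^{k,j}_{I_j}(V_{I_j})$ lies in $[0,\log(4/\zeta)]$ and has mean $\Lambda(q^{k,j})$. The same is true with $p^{k-1}$ in place of $q^{k,j}$. By the Azuma–Hoeffding inequality, condition 3 fails with probability at most $2B\exp(-2\zeta^2s/\log^2(4/\zeta))$.

Thus $\mathbb P(\mathcal G^c)\le C2^{-\xi s}$, with $C=5B$ and $\xi=\min\{1,2\zeta^2/\log^2(4/\zeta)\}$.

**Domination.** Losses are nonnegative, $\Lambda(p^0)=2$, and $B\zeta>2$. So for every outcome, some $k\in[B]$ satisfies $\Lambda(p^k)\ge\Lambda(p^{k-1})-\zeta$. On $\mathcal G$, for this $k$,

$$\begin{aligned}\mathbb P(V_I\mid I,O_{k-1})&\le(1-\zeta)^{-s}\prod_aq^{k,a}_{I_a}(V_{I_a})\le2^{3\zeta s-s\Lambda(p^k)}\\&\le2^{4\zeta s-s\Lambda(p^{k-1})}\le2^{\eta s}\prod_ap^{k-1}_{I_a}(V_{I_a}).\end{aligned}\tag{7}$$

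The first step uses the chain rule and condition 2. The second uses $(1-\zeta)^{-1}\le2^{2\zeta}$ and conditions 1 and 3. The last uses condition 3.

Let $\mathcal G_k$ be the event that the first expression in (7) is at most the last. It is determined by $(O_{k-1},I,V_I)$, and $\mathcal G\subseteq\bigcup_k\mathcal G_k$. Given $O_{k-1}$, both $Z$ and $p^{k-1}\in\mathcal P_\theta$ are fixed, and $I$ is uniform. Summing over the samples in $F_Z$ for which $\mathcal G_k$ holds gives

$$\mathbb P\big(\mathcal G_k,\ (I,V_I)\in F_Z\mid O_{k-1}\big)\le2^{\eta s}P_{p^{k-1}}^{\otimes s}(F_Z).$$

Taking expectations and summing over $k$ completes the proof. ∎

## Appendix B: Proofs of Lemmas 4 and 6

*Proof of Lemma 4.* For every rate below one, there are polynomial-time binary linear codes that correct a constant fraction of errors [24]. Take such a code of length $L$ and redundancy at most $h(4\rho)L/2$, correcting a fraction $\delta_0>0$.

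Choose a constant $L_0\ge4/h(4\rho)$ with $e^{-2\rho^2L_0}\le\delta_0/2$. By the Varshamov bound, there is a linear code of length $L_0$ with distance greater than $4\rho L_0$ and redundancy at most $h(4\rho)L_0+1$.

Let $\mathrm{syn}(U)$ consist of the syndrome of each $L_0$-bit piece in the short code, the fewer than $L_0$ leftover bits, and the syndrome of $U$ in the long code. Its length is at most $2h(4\rho)L$ for large $L$.

A piece is decoded correctly unless it has more than $2\rho L_0$ errors. These events are independent, and each has probability at most $\delta_0/2$. So, except with probability $2^{-\Omega(L)}$, at most a fraction $\delta_0$ of the pieces is wrong. The long code corrects the remaining errors. ∎

*Proof of Lemma 6.* Schulman and Zuckerman [25] give polynomial-time binary codes of constant rate in which distinct codewords of length $r_0$ have no common subsequence longer than $(1-\beta_0)r_0$, for an absolute constant $\beta_0>0$. Encode $u$ with such a code and substitute

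$$0\mapsto\mathsf{AAABBBABAB},\qquad1\mapsto\mathsf{AAABBBAABB}.$$

Then $r=10r_0$, and the first property holds.

Suppose $w(u)$ and $w(u')$ have a common subsequence of length $r-e$, where $u\ne u'$. At most $e$ blocks of $w(u)$ contain an unmatched letter. At most $e$ further blocks have an unmatched letter of $w(u')$ inside the span of their image. Every other block is matched to ten consecutive letters of $w(u')$. Since $\mathsf{AAA}$ occurs only at the start of a block, these letters form an identical block. Hence $r_0-2e\le(1-\beta_0)r_0$, and the second property holds with $\beta=\beta_0/20$. ∎
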